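\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}

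\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Vasconcelos invariant along powers of ideals]{On the functions defined by the Vasconcelos invariant along powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian $\bn$-graded ring, $N\subseteq M$ finitely generated graded modules, and $I_1,\dots,I_r$ homogeneous ideals. With no further hypothesis, we give an asymptotic formula for the v-number of $F(M/I_1^{n_1}\cdots I_r^{n_r}N)$ at any prime, where $F$ is a coherent functor. The leading coefficients are read off from associated primes over the Rees algebra. This extends theorems of Fiorindo--Ghosh, Ghosh--Nanduri--Pramanik and Islam--Mandal--Sahoo. We then determine exactly which functions on $\bn^r$ arise in this way. We also solve the corresponding problem for monomial ideals of initial degrees at least $3$. For one ideal the answer is as follows: given $a\ge3$, a function $f$ equals $n\mapsto v(S/I^n)$ for a monomial ideal $I$ of initial degree $a$ in some polynomial ring $S$ if and only if $f(n)-an$ is at least $-1$ and eventually constant. This is false for $a\le2$.
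\end{abstract}
\maketitle

\section{Introduction}

The Vasconcelos invariant, or v-number, of a homogeneous ideal is the least degree of a form whose colon ideal is prime. It arose in coding theory \cite{CSTPV}, and Fiorindo--Ghosh \cite{FG1} carried it over to graded modules. This article answers two questions about its behaviour along powers of ideals. What does the resulting function look like when nothing is assumed about the ideals and modules? And which functions actually occur?

\begin{setup}\label{setup}
The ring $R$ is commutative, Noetherian and $\bn$-graded, $N\subseteq M$ are finitely generated $\bz$-graded $R$-modules, and $I_1,\dots,I_r$ are arbitrary homogeneous ideals. For $n\in\bn^r$ put $\bI^n=I_1^{n_1}\cdots I_r^{n_r}$ and $|n|=\sum n_i$. The unit vectors of $\bn^r$ are $\epsilon_i$, and their sum is $\one$. We order $\bn^r$ componentwise, and $n\gg0$ means that all the $n_i$ are large. The Rees algebra is $\sR=R[I_1t_1,\dots,I_rt_r]\subseteq R[t]=R[t_1,\dots,t_r]$.

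A \emph{coherent functor} is one of the form $\coker\big(\Hom_R(K',-)\to\Hom_R(K,-)\big)$, induced by a degree zero map $K\to K'$ of finitely generated graded modules. Examples are the identity, $\Ext^i_R(L,-)$ and $\Tor_i^R(L,-)$ for $L$ finitely generated and graded, see \cite{Ha}. The letter $F$ denotes any finite composition of coherent functors.
\end{setup}

\begin{definition}[\cite{FG1}]
For a finitely generated graded $R$-module $Y$ and a homogeneous prime $\fp$, set
\[
v_\fp(Y)=\inf\{\deg x: x\in Y\text{ homogeneous},\ (0:_Rx)=\fp\},\qquad v(Y)=\inf_\fp v_\fp(Y).
\]
An empty infimum is $\infty$, so $v_\fp(Y)<\infty$ exactly when $\fp\in\Ass_R(Y)$. The least degree of a non-zero homogeneous element of $Y$ is $\indeg Y$.
\end{definition}

For one ideal $I$, the eventual linearity of $v_\fp(R/I^n)$ is due to Conca \cite{Co} for domains and to Ficarra--Sgroi \cite{FS} for polynomial rings. Fiorindo--Ghosh \cite[Thm.~2.14]{FG1} proved it for $v_\fp(M/I^nN)$ when $(0:_MI)=0$ and $I\subseteq\fp$. They proved it for $v(M/I^nN)$ when, in addition, $N$ contains some $I^sM$. Ghosh--Pramanik \cite{GP} obtained versions for $\Ext$ and $\Tor$.

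The condition on $(0:_MI)$ was recently removed by Ghosh--Nanduri--Pramanik \cite{GNP}, and for $\Ext$ and $\Tor$ by Islam--Mandal--Sahoo \cite{IMS}. Their main theorems still concern only primes containing $I$, and in one of the cases they need $I$ to be generated in positive degrees. For several ideals, \cite{FG2} shows that $v_\fp(M/\bI^nN)$ is eventually a minimum of linear functions, provided that every $(0:_MI_i)$ vanishes and $N$ contains some $\bI^sM$. Our first theorem needs none of these conditions, and it says which generator degrees are the leading coefficients.

\begin{notation}\label{notation}
A homogeneous prime $P$ of $\sR$ is \emph{relevant} if it contains none of the sets $I_it_i$. For such a prime, define $\mu(P)\in\bn^r$ by
\[
\mu_i(P)=\min\{\deg y: y\in I_i\text{ homogeneous},\ yt_i\notin P\}.
\]
For a homogeneous prime $\fp$ of $R$, put $c_\fp=v_\fp(F(M))$ if $\fp$ contains some $I_i$. Otherwise let $c_\fp$ be the infimum of the degrees of the homogeneous $x\in F(M)$ that satisfy $\fp x=0$ and have non-zero image in $F(M/N)_\fp$.
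\end{notation}

\begin{theorem}[See Theorem~\ref{thm:general} for a more general form]\label{thm:A}
With {\rm Setup~\ref{setup}} and {\rm Notation~\ref{notation}}, the set $\Lambda$ of relevant associated primes of the $\sR$-module $\bigoplus_nF(M/\bI^nN)$ is finite. There are integers $b_P$ such that, for all $n\gg0$ and all homogeneous primes $\fp$,
\[
v_\fp\big(F(M/\bI^nN)\big)=\min\big(\{c_\fp\}\cup\{\mu(P)\cdot n+b_P: P\in\Lambda,\ P\cap R=\fp\}\big).
\]
\end{theorem}

In the situation of \cite{FG1}, this takes the following form.

\begin{theorem}\label{thm:B}
Let $r=1$, $I=I_1$ and $F=\mathrm{id}$. Each of the functions $v_\fp(M/I^nN)$ and $v(M/I^nN)$ is eventually $\infty$ or eventually linear, possibly constant. More precisely, the following hold for $n\gg0$, with suitable $b_\fp\in\bz$.
\begin{enumerate}[\rm(1)]
\item If $I\subseteq\fp$, then $v_\fp(M/I^nN)=\min\{v_\fp(M),\,a_\fp n+b_\fp\}$. Here $a_\fp$ is the least value of $\mu(P)$ among the relevant associated primes $P$ of $\gr_I(N)=\bigoplus_n I^nN/I^{n+1}N$ with $P\cap R=\fp$. The second term is omitted if there is no such $P$.
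\item If $I\not\subseteq\fp$ and $\fp\in\Ass_R(M/N)$, then $v_\fp(M/I^nN)=\min\{c_\fp,\,a_\fp n+b_\fp\}$, where $a_\fp$ is the least degree of a homogeneous element of $I\smallsetminus\fp$. If $I\not\subseteq\fp$ and $\fp\notin\Ass_R(M/N)$, then $v_\fp(M/I^nN)=\infty$.
\item Let $M\neq0$, and let $I$ be generated in positive degrees. If some $c_\fp$ is finite, then $v(M/I^nN)=\min_\fp c_\fp$. Otherwise $v(M/I^nN)$ is linear, and its leading coefficient is the least degree of a homogeneous element of $I\smallsetminus\sqrt{\ann_RM}$.
\end{enumerate}
\end{theorem}

Part (1) is in \cite{GNP}, apart from the value of $a_\fp$ and a case involving generators of degree zero. In (3), the leading coefficient does not depend on $N$, and no regular element is needed to compute it, in contrast with \cite[Thm.~2.14.(3)]{FG1}.

We turn to the second question. A \emph{box} is a set $\{n\in\bn^r: l_i\le n_i\le m_i\text{ for all }i\}$, where $m_i=\infty$ is allowed. A \emph{piece} is a function that equals $a\cdot n+b$ on a box, with $a\in\bn^r$ and $b\in\bz$, and equals $\infty$ elsewhere. A function is \emph{tame} if it is the minimum of finitely many pieces. For $r=1$ this means that it is eventually $\infty$, or eventually linear with non-negative slope.

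\begin{theorem}\label{thm:C}
For $f\colon\bn^r\to\bz\cup\{\infty\}$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item The function $f$ is tame.
\item For some $R,M,N,I_i,\fp$, one has $f(n)=v_\fp(M/\bI^nN)$ for all $n\in\bn^r$.
\item For some $R,M,N,I_i,\fp,F$, one has $f(n)=v_\fp(F(M/\bI^nN))$ for all $n\in\bn^r$.
\end{enumerate}
\end{theorem}

The case of ideals in a polynomial ring is more rigid. Write $n\wedge c$ for the vector with entries $\min\{n_i,c\}$. Call a function $e$ \emph{stable} if there is $c\ge1$ such that $e(n)=e(n\wedge c)$ for all $n$. For $r=1$ this means eventually constant.

\begin{theorem}\label{thm:D}
Fix a field $\Bbbk$, positive integers $a_1,\dots,a_r$ and a function $e\colon\bn^r\smallsetminus\{0\}\to\bz$. Say that non-zero proper homogeneous ideals $I_1,\dots,I_r$ of a standard graded polynomial ring $S$ over $\Bbbk$ \emph{realize} $(a,e)$ if $\indeg I_i=a_i$ for all $i$, and
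\[
v(S/\bI^n)=a\cdot n+e(n)\quad\text{for all }n\neq0.
\]
\begin{enumerate}[\rm(1)]
\item Suppose that all $a_i\ge3$. Then $(a,e)$ is realized by monomial ideals if and only if $e$ is stable and $e\ge-1$. This equivalence fails for $r=1$ and $a_1\in\{1,2\}$.
\item Suppose that $e\ge-H$ for an integer $H\ge1$, and that all $a_i\ge3H(H+1)/2$. Then $(a,e)$ is realized by homogeneous ideals if and only if $e$ is stable.
\end{enumerate}
\end{theorem}

So, apart from the trivial bound $e\ge-1$, eventual linearity is the only constraint on the v-numbers of the powers of a monomial ideal of initial degree at least $3$. The models for this statement are the theorems of H\`a--Nguyen--Trung--Trung \cite{HNTT} on depth functions and of Hoa--Nguyen--Trung \cite{HNT} on regularity functions. For v-numbers, it was known that the index from which linearity holds can be prescribed \cite{FS2}, and that $e(n)$ is constant for $n\gg0$ \cite{FS,FG2}.

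Section~\ref{sec:proofs} proves Theorems~\ref{thm:A} and \ref{thm:B}, together with the necessary conditions in Theorems~\ref{thm:C} and \ref{thm:D}. Section~\ref{sec:examples} constructs the examples that show these conditions to be sufficient.

\section{Main results and proofs}\label{sec:proofs}

We keep Setup~\ref{setup}. Passing from v-numbers to initial degrees of modules over the Rees algebra is the method of \cite{Co,FG1}. The $\sR$-module $\bigoplus_nM/\bI^nN$, which is usually not finitely generated, has been used for one ideal by Puthenpurakal \cite{Pu1,Pu2}. The stability of associated primes under coherent functors is studied in \cite{Se,Pu2,DGPPS}.

\begin{para}\label{para:facts}
A graded $\sR$-module is a module $\sX=\bigoplus_{n\in\bn^r}X_n$ in which each $X_n$ is a $\bz$-graded $R$-module, compatibly with the $\bn^r\times\bn$-grading of $\sR$. The symbols $\deg$ and $\indeg$ always refer to the $\bz$-grading. Associated primes of $\sX$ are homogeneous. If $\sX$ is finitely generated, we use three further standard facts.
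\begin{enumerate}[(a)]
\item The zero submodule has a primary decomposition by graded submodules.
\item One has $X_{n+\epsilon_i}=(I_it_i)X_n$ for all $i$ and all $n\gg0$.
\item The set $\bigcup_n\Ass_R(X_n)=\{P\cap R:P\in\Ass_\sR(\sX)\}$ is finite.
\end{enumerate}
\end{para}

\begin{para}
The number $\mu_i=\mu_i(P)$ is among the degrees of any homogeneous generators $y_1,\dots,y_c$ of $I_i$, or even of a reduction of $I_i$. Indeed, let $I_i^{k+1}=(y_1,\dots,y_c)I_i^k$, and let $y$ attain $\mu_i$. Write $y^{k+1}=\sum y_jz_j$ homogeneously, with $z_j\in I_i^k$. For some $j$, neither $y_jt_i$ nor $z_jt_i^k$ lies in $P$. Then $\deg y_j\ge\mu_i$ and $\deg z_j\ge k\mu_i$. The two degrees add up to $(k+1)\mu_i$, so $\deg y_j=\mu_i$.
\end{para}

The next lemma refines the statement on initial degrees in \cite{FG2} by identifying the linear functions.

\begin{lemma}\label{lem:indeg}
Let $\sL=\bigoplus L_n$ be a finitely generated graded $\sR$-module.
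\begin{enumerate}[\rm(1)]
\item Let $\delta\in\bn^r$. Suppose that $yt_i$ is nilpotent on $\sL$ whenever $y\in I_i$ is homogeneous of degree less than $\delta_i$. Then $\indeg L_n-\delta\cdot n$ is bounded below.
\item There are integers $b_P$ such that $\indeg L_n=\min_P\{\mu(P)\cdot n+b_P\}$ for $n\gg0$, where $P$ runs over the relevant associated primes of $\sL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix finite sets of homogeneous generators of $\sL$ and of the $I_i$. Over $R$, the module $L_n$ is generated by products of a generator of $\sL$ with elements $yt_i$, where $y$ is a generator of $I_i$. In a non-zero product, the number of factors with $\deg y<\delta_i$ is bounded independently of $n$. Since $R$ is $\bn$-graded, the claim follows.

(2) Take an irredundant graded primary decomposition $0=\bigcap_PQ_P$ in $\sL$. An element is non-zero if and only if it is non-zero in some $\sL/Q_P$. Hence $\indeg L_n=\min_P\indeg(\sL/Q_P)_n$, and we may assume that $\Ass_\sR(\sL)=\{P\}$. Then a power of $P$ kills $\sL$. If $P$ is not relevant, it follows that $L_n=0$ for $n\gg0$.

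Suppose that $P$ is relevant, and choose $y_i\in I_i$ attaining $\mu_i(P)$. Each $y_it_i$ is a non-zerodivisor on $\sL$. So $\indeg L_n-\mu(P)\cdot n$ is non-increasing in every coordinate, and finite for $n\gg0$. By (1) it is bounded below. It therefore attains its minimum at some $n_0$, and is constant for $n\ge n_0$.
\end{proof}

\begin{definition}
Let $E$ be a finitely generated graded $R$-module, and regard $E[t]=\bigoplus_nEt^n$ as an $\sR$-module. A degree-preserving homomorphism $\pi\colon E[t]\to\sX$ of graded $\sR$-modules is \emph{admissible} if its kernel and cokernel are finitely generated over $\sR$. Its components are denoted by $\pi_n\colon E\to X_n$.
\end{definition}

The surjection $M[t]\to\bigoplus_nM/\bI^nN$ is admissible, since its kernel is $\bigoplus_n\bI^nNt^n$. So is $0\to\sX$ for any finitely generated $\sX$, such as $\bigoplus_n\bI^nM/\bI^nN$.

\begin{lemma}\label{lem:functor}
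If $\pi\colon E[t]\to\sX$ is admissible, then so is the induced homomorphism $F(E)[t]\to\bigoplus_nF(X_n)$.
\end{lemma}

\begin{proof}
Since $\sR$ is Noetherian, the finitely generated graded modules form a Serre subcategory. A map has finitely generated kernel and cokernel precisely when it becomes invertible in the quotient category, and the quotient functor is exact. Hence, if both vertical maps of a commutative square have this property, then so do the induced maps on the kernels and on the cokernels of the horizontal maps.

A finite presentation of $K$ expresses $\Hom_R(K,\sX)=\bigoplus_n\Hom_R(K,X_n)$, naturally in $\sX$, as the kernel of a map between finite sums of shifts of $\sX$. This proves the lemma for $\Hom_R(K,-)$. Taking cokernels gives it for coherent functors, and iterating gives it for $F$.
\end{proof}

For one ideal and a prime containing it, a separation into a constant part and a finitely generated part, as in the next proof, appears in \cite{GNP,IMS}.

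\begin{theorem}\label{thm:general}
Let $\pi\colon E[t]\to\sX$ be admissible, and let $\Lambda$ be the set of relevant associated primes of $\sX$. For a homogeneous prime $\fp$ of $R$, let $\gamma_\fp$ be the infimum of the degrees of the homogeneous $x\in(0:_E\fp)$ such that $\pi_n(x)$ is non-zero in $(X_n)_\fp$ for all $n\gg0$. Then $\Lambda$ is finite, and there are integers $b_P$ such that, for all $n\gg0$ and all $\fp$,
\begin{equation}\label{eq:main}
v_\fp(X_n)=\min\big(\{\gamma_\fp\}\cup\{\mu(P)\cdot n+b_P:P\in\Lambda,\ P\cap R=\fp\}\big).
\end{equation}
If $\fp$ contains some $I_i$, then $\gamma_\fp=v_\fp(E)$.
\end{theorem}

\begin{proof}
First fix $\fp$. Put $U=(0:_E\fp)$ and $\sH=\bigoplus H_n=(0:_\sX\fp)$. An element of $X_n$ has annihilator $\fp$ if and only if it lies in $H_n$ and is non-zero in $(X_n)_\fp$. By Lemma~\ref{lem:functor}, applied to $\Hom_R(R/\fp,-)$, the map $U[t]\to\sH$ is admissible.

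Write its kernel as $\bigoplus U_nt^n$. Then $U_{n+\epsilon_i}=I_iU_n$ for $n\gg0$. If $\fp$ contains some $I_i$, then $I_iU=0$. So $U_n=0$ for $n\gg0$, and $\gamma_\fp=v_\fp(E)$. If $\fp$ contains no $I_i$, then the submodule $(U_n)_\fp$ of $U_\fp$ is independent of $n\gg0$. In both cases, for $n\gg0$, the number $\gamma_\fp$ is the least degree of a homogeneous element of $\pi_n(U)$ that is non-zero in $(X_n)_\fp$.

Choose a finitely generated graded submodule $\sH'\subseteq\sH$ that contains $\pi_0(U)$ and satisfies $\sH=\sH'+\pi(U[t])$. Let $\sL$ be the quotient of $\sH'$ by the kernel of $\sH'\to\sH'_\fp$. This kernel is the intersection of the primary components of $0$ in $\sH'$ whose primes satisfy $P\cap R\subseteq\fp$. As $\fp\sH'=0$, the module $\sL$ is graded, and
\[
\Ass_\sR(\sL)=\{P\in\Ass_\sR(\sH'):P\cap R=\fp\}.
\]
A homogeneous element of $H_n$ is a sum of elements of $\pi_n(U)$ and $H'_n$ of the same degree. If it is non-zero at $\fp$, then so is one of the summands. Therefore
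\begin{equation}\label{eq:split}
v_\fp(X_n)=\min\{\gamma_\fp,\ \indeg L_n\}\quad\text{for }n\gg0.
\end{equation}

We claim that the relevant associated primes of $\sL$ are the $P\in\Lambda$ with $P\cap R=\fp$. One inclusion follows from $\sH'\subseteq\sX$. For the other, let $P\in\Lambda$ lie over $\fp$. An element with annihilator $P$ lies in $\sH$, so it suffices to show that $(\sH/\sH')_P=0$. The module $\sH/\sH'$ is a quotient of $U[t]/\sR U$. If $I_i\subseteq\fp$, then $U[t]$ is killed by $I_it_i$, which is not contained in $P$. If $\fp$ contains no $I_i$, then $\sR_\fp=R_\fp[t]$, and $U[t]/\sR U$ vanishes already at $\fp$. This proves the claim. Now \eqref{eq:split} and Lemma~\ref{lem:indeg}.(2) give \eqref{eq:main} for the fixed prime $\fp$, and show that finitely many members of $\Lambda$ lie over it.

It remains to see that only finitely many $\fp$ matter. Let $\sK=\bigoplus K_nt^n$ be the kernel of $\pi$, and choose $n_0$ with $K_{n+\epsilon_i}=I_iK_n$ for all $i$ and all $n\ge n_0$. For $n\ge n_0$, the module $X_n$ has a finite filtration whose factors are $\coker\pi_n$, the module $E/K_{n_0}$, and components of the modules $\sK/I_i\sK$. By \ref{para:facts}.(c), the set $\bigcup_{n\ge n_0}\Ass_R(X_n)$ is finite. For $\fp$ outside this set, the case already proved shows that both sides of \eqref{eq:main} are $\infty$ for all $n\ge n_0$. Hence $\Lambda$ is finite, and one threshold works for all $\fp$.
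\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:functor}, Theorem~\ref{thm:general} applies to the map $F(M)[t]\to\bigoplus_nF(M/\bI^nN)$. If $\fp$ contains no $I_i$, then $M/\bI^nN\to M/N$ is an isomorphism at $\fp$, and $F$ commutes with localization. Hence $\gamma_\fp=c_\fp$ in all cases.
\end{proof}

\begin{proposition}\label{prop:global}
Let $F=\mathrm{id}$, $r\ge1$ and $M\ne0$. Suppose that the $I_i$ are generated in positive degrees and that $c_\fp=\infty$ for all $\fp$. Suppose also that $r=1$, or that $M$ has a single minimal prime. Let $\delta_i$ be the least degree of a homogeneous element of $I_i\smallsetminus\sqrt{\ann_RM}$. Then $v(M/\bI^nN)-\delta\cdot n$ is a finite constant for $n\gg0$.
\end{proposition}

\begin{proof}
No associated prime $\fp$ of $M$ contains an $I_i$, since $c_\fp=v_\fp(M)$ would then be finite. So $\delta_i$ is attained by some $y_i$. By the last hypothesis, $y=y_1\cdots y_r$ is not nilpotent on $M$. Choose a homogeneous $x\in M$ with $y^kx\ne0$ for all $k$.

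Homogeneous elements of $I_i$ of degree less than $\delta_i$ are nilpotent on $M$. It follows that $\mu(P)\ge\delta$ for all $P\in\Lambda$. By Lemma~\ref{lem:indeg}.(1), it also follows that $\indeg\bI^nM\ge\delta\cdot n-C$ for a constant $C$. Choose $l$ with $l|\delta|-C>\deg x$. Comparing degrees, we get $y^kx\notin\bI^{(k+l)\one}N$ for all $k$. Thus no power of $yt_1\cdots t_r$ kills the class of $x$ in $M/\bI^{l\one}N$.

Consequently some associated prime $P$ of $\bigoplus_nM/\bI^nN$ contains none of the $y_it_i$. This prime lies in $\Lambda$ and has $\mu(P)=\delta$. For $n\gg0$, the terms with $\mu(P)\ne\delta$ do not contribute to the minimum over all $\fp$ in Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A minimum of finitely many linear functions of one variable is eventually linear, with the least of their slopes. So the first assertion follows from Theorem~\ref{thm:A}. For (1) and (2), we need to identify the members of $\Lambda$ lying over $\fp$. Put $\sX=\bigoplus_nM/I^nN$.

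(1) The submodule $\mathscr{Y}=\bigoplus_nN/I^nN$ of $\sX$ has quotient $(M/N)[t]$. An element of this quotient that is killed by $\fp$ is also killed by $It$. So $\sX$ and $\mathscr{Y}$ have the same relevant associated primes over $\fp$. Next, $\mathscr{Y}$ is the increasing union of the submodules $\bigoplus_nI^{\max\{n-j,0\}}N/I^nN$ for $j\ge0$. The first of these is zero, and all the successive quotients are shifts of $\gr_I(N)$. Hence $\Ass_\sR(\mathscr{Y})=\Ass_\sR(\gr_I(N))$.

(2) Here $\sR_\fp=R_\fp[t]$ and $\sX_\fp=(M/N)_\fp[t]$. If $\fp\notin\Ass_R(M/N)$, then $\fp$ is associated to no $M/I^nN$. Otherwise the only associated prime of $\sX$ over $\fp$ is $P=\fp R[t]\cap\sR$. It is relevant, and $\mu(P)=a_\fp$.

(3) All the $\mu(P)$ are positive, which gives the first case. The second case is Proposition~\ref{prop:global}.
\end{proof}

Because $N$ is arbitrary in these results, we can pass from $n\gg0$ to all of $\bn^r$.

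\begin{corollary}\label{cor:whole}
\begin{enumerate}[\rm(1)]
\item The functions $v_\fp(F(M/\bI^nN))$ and $v(F(M/\bI^nN))$ are tame on $\bn^r$.
\item Let $S$ be a standard graded polynomial ring over a field, let the $I_i$ be non-zero proper homogeneous ideals of initial degrees $a_i$, and let $N$ be a non-zero homogeneous ideal. Then $v(S/\bI^nN)-a\cdot n$ is stable.
\end{enumerate}
\end{corollary}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For any $c_0$, the set $\bn^r$ is the union of the box $\{n\ge c_0\one\}$ and the finitely many slices $\{n_i=j\}$ with $j<c_0$. On such a slice we have the same problem for $r-1$ ideals, with $I_i^jN$ in place of $N$. So (1) follows from Theorem~\ref{thm:A}.

In (2), all the $c_\fp$ are infinite: one has $(0:_S\fp)=0$ if $\fp\ne0$, and $(S/N)_\fp=0$ if $\fp=0$. By Proposition~\ref{prop:global}, the function is constant on $\{n\ge c_0\one\}$ for some $c_0$. Take $c\ge c_0$ large enough to work on each of the slices.
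\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section, $\Bbbk$ is a field. The first two examples illustrate the leading coefficients found above.

\begin{example}
Let $R=M=\Bbbk[x,y]$ be standard graded, $N=\fp=(x)$ and $I=(x,y^d)$. Let $n\ge1$. One has $(xI^n:f)=\fp$ exactly when $f\in I^n\smallsetminus\fp$. So $v_\fp(M/I^nN)=dn$, in accordance with Theorem~\ref{thm:B}.(2). The socle of $R/xI^n$ is spanned by the $x^{n-j+1}y^{dj-1}$ with $1\le j\le n$. So $v(M/I^nN)=n+d-1$, in accordance with Theorem~\ref{thm:B}.(3).
\end{example}

\begin{example}
Let $R$ be an $\bn$-graded domain of finite type over $\Bbbk$, let $I$ be a non-zero proper homogeneous ideal, and let $\fp$ be the centre of a Rees valuation of $I$. Then $v_\fp(R/\overline{I^n})$ is eventually linear. Its leading coefficient is the least degree of a homogeneous $y\in I$ such that $\nu(y)=\nu(I)$ for some Rees valuation $\nu$ centred on $\fp$.
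\end{example}

\begin{proof}
The module $\bigoplus\overline{I^n}t^n$ is finite over $\sR$, and the Rees valuations form a minimal set with $\overline{I^n}=\{f:\nu(f)\ge n\nu(I)\text{ for all }\nu\}$ for every $n$; see \cite[Chs.~9 and 10]{HS}. So Theorem~\ref{thm:general} applies to $R[t]\to\sX=\bigoplus R/\overline{I^n}$, and $\gamma_\fp=\infty$. Consider the relevant primes $P_\nu=\bigoplus_m\{g\in I^m:\nu(g)>m\nu(I)\}t^m$. The annihilator of the class of $f$ in $X_n$ has as its radical the intersection of the $P_\nu$ with $\nu(f)<n\nu(I)$. Together with minimality, this shows that the $P_\nu$ are exactly the associated primes of $\sX$. Now apply \eqref{eq:main}.
\end{proof}

The next example supplies the parts from which all tame functions are assembled. For a module $Y$ over a polynomial ring, $\Soc Y$ is the submodule killed by all the variables.

\begin{example}\label{ex:socle}
In each case below, put $Y_n=\fa^nV/\fa^nW$ for $n\in\bn$.
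\begin{enumerate}[(1)]
\item Let $A=\Bbbk[x]$, $\fa=(x)$, $V=A/(x^{m+1})$ and $W=0$. Then $\Soc Y_n\neq0$ if and only if $n\le m$.
\item Let $A=V=\Bbbk[x]$ and $\fa=W=(x)$. Then $\Soc Y_n\ne0$ for all $n$.
\item Let $l\ge1$, $A=\Bbbk[x,y]$, $\fa=(x^2,y^2)$, $V=(x^{2l-1},y^{2l-1})$ and $W=(x^{2l-1})$. Then $\Soc Y_n\ne0$ if and only if $n\ge l$.
\end{enumerate}
\end{example}

\begin{proof}
Only (3) needs an argument. The socle of $A/\fa^nW$ is spanned by the monomials $x^{2(l+n-j)}y^{2j-1}$ with $1\le j\le n$. Such a monomial lies in $\fa^nV$ if and only if it lies in $y^{2l-1}\fa^n$, that is, if and only if $j\ge l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Clearly (2) implies (3), and (3) implies (1) by Corollary~\ref{cor:whole}.(1). We prove that (1) implies (2).

Consider first a box $B$, given by $l_i\le n_i\le m_i$. For each $i$, take from Example~\ref{ex:socle} the data for the condition $n_i\ge l_i$. If $m_i<\infty$, take also the data for $n_i\le m_i$. Use disjoint variables, and index these data by $\lambda$. Put $A=\bigotimes_\Bbbk A_\lambda$ and $V=\bigotimes_\Bbbk V_\lambda$. Let $W\subseteq V$ be the sum of the submodules obtained by replacing one factor $V_\lambda$ with $W_\lambda$. Let $\fa_i$ be the product of the $\fa_\lambda$ that belong to $i$, and write $\fa^n=\prod_i\fa_i^{n_i}$. Then $Y_n=\fa^nV/\fa^nW$ is the tensor product of the corresponding modules of Example~\ref{ex:socle}. Its socle is the tensor product of their socles, so it is non-zero exactly when $n\in B$. Note that each $\fa_i$ lies in the ideal generated by the variables.

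Now let $f$ be the minimum of pieces $a_\sigma\cdot n+b_\sigma$ on boxes $B_\sigma$. Construct $A_\sigma$, $V_\sigma$, $W_\sigma$, $\fa_{\sigma,i}$ and $Y_{\sigma,n}$ as above, in disjoint variables. Let $R=(\bigotimes_\sigma A_\sigma)[z,w]$, where $\deg w=1$ and all the other variables have degree $0$. Let the variables of $A_\tau$ act as zero on $V_\sigma$ for $\tau\neq\sigma$. Set
\begin{gather*}
I_i=\sum_\sigma w^{a_{\sigma,i}}\fa_{\sigma,i}R,\qquad M=\bigoplus_\sigma V_\sigma[z,w](-b_\sigma),\\
N=\bigoplus_\sigma\big(W_\sigma[z,w]+zV_\sigma[z,w]\big)(-b_\sigma).
\end{gather*}
Let $\fp$ be generated by all the variables except $w$.

On the summand $\sigma$, the ideal $I_i$ acts as $w^{a_{\sigma,i}}\fa_{\sigma,i}$. Grading by the powers of $z$, we see that the submodule of $M/\bI^nN$ killed by $z$ is $\bigoplus_\sigma w^{a_\sigma\cdot n}Y_{\sigma,n}[w](-b_\sigma)$. Hence the submodule killed by $\fp$ is
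\[
\bigoplus_\sigma w^{a_\sigma\cdot n}(\Soc Y_{\sigma,n})[w](-b_\sigma).
\]
It is free over $R/\fp=\Bbbk[w]$, and its initial degree is $f(n)$. So $v_\fp(M/\bI^nN)=f(n)$.
\end{proof}

\begin{para}\label{para:monomial}
Let $\fa$ be a proper monomial ideal of a polynomial ring $S$, and let $(\fa:f)=\fp$ be prime. Then $\fp$ is generated by variables, and it multiplies every monomial of $f$ into $\fa$. One of these monomials lies outside $\fa S_\fp$, and so has colon ideal $\fp$. Thus $v(S/\fa)$ is attained by a monomial. If $\fa\neq0$, we also see that $v(S/\fa)\ge\indeg\fa-1$.
\end{para}

We come to the main construction. The ideals have the form $J_i+z^DL_i$ with $D$ large. The $J_i$ supply monomials of low degree with prime colon ideal, and the $L_i$ eliminate the unwanted ones.

\begin{example}\label{ex:main}
Let $a_1,\dots,a_r\ge3$, and let $e\colon\bn^r\smallsetminus\{0\}\to\bz$ satisfy $e\ge-1$ and $e(n)=e(n\wedge c)$ for all $n$. Put $\Omega=\{0,\dots,c\}^r\smallsetminus\{0\}$. For each $m\in\Omega$, choose the following data, whose dependence on $m$ is suppressed:
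\begin{itemize}
\item the integers $s=|m|$ and $g=e(m)+2\ge1$;
\item a sequence $i(1),\dots,i(s)$ in which each $i$ occurs $m_i$ times;
\item a set of new variables $V_m=\{x_1,\dots,x_{2s-1},w\}$.
\end{itemize}
Let $S$ be the polynomial ring in all the $V_m$ and four more variables $x_0,y,u,z$. Let $\fn$ be generated by all the variables except $u$ and $z$. For each $m$, put $C_j=y^{a_{i(j)}-2}x_{2j-1}$ for $1\le j\le s$, and attach to $m$ the following coloured monomials.
\begin{enumerate}[(i)]
\item In colour $i(j)$: the monomials $C_jx_{2j-2}$ and $C_jx_{2j-1}$ for $1\le j\le s$, and $C_jx_{2j}$ for $1\le j<s$.
\item In colour $i(s)$: the monomials $C_s\xi$, where $\xi$ is a variable in $\fn$ other than $x_0,x_1,\dots,x_{2s-1}$.
\item In colour $i$, for each $i$ with $m_i=c$: the monomial $w^{a_i}$.
\item In colour $i(s)$: the monomial $C_su^g$.
\end{enumerate}
Let $J_i$ be generated by all the monomials of colour $i$, as $m$ runs over $\Omega$. Put $G=2+\max e$ and $D=G+\max_i a_i$. Let $Q$ be generated by $x_0$, by the squares $x_1^2,\dots,x_{2s-1}^2$ for all $m$, and by the products of two variables from different sets $V_m$. Let $Q'$ be generated by $u^G$ and by the monomials $u^gx_{2s-1}$ for all $m$. Set
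\[
L_i=\fn^{a_i}+Q+Q',\qquad I_i=J_i+z^DL_i.
\]
Then $I_1,\dots,I_r$ realize $(a,e)$.
\end{example}

\begin{proof}
Monomials of colour $i$ have degree $a_i$ in cases (i)--(iii), and degree at least $a_i$ in case (iv). Hence $\indeg I_i=a_i$. Moreover $J_i\subseteq I_i\subseteq L_i$ and $\sqrt{L_i}=\fn+(u)$. Fix $n\neq0$, and define $\bJ^n$ and $\bL^n$ in the same way as $\bI^n$.

\smallskip
\emph{The upper bound.} Take the data of $m=n\wedge c$, and put
\[
f_0=y^{a\cdot m-2s}\,x_1\cdots x_{2s-1}\,w^{a\cdot(n-m)},\qquad f=u^{g-1}f_0.
\]
Then $\deg f_0=a\cdot n-1$ and $\deg f=a\cdot n+e(n)$. For every $j$,
\[
f_0=C_j\cdot\prod_{l<j}(C_lx_{2l})\cdot\prod_{l>j}(C_lx_{2l-2})\cdot\prod_i(w^{a_i})^{n_i-m_i}\in C_j\,\bJ^{n-\epsilon_{i(j)}}.
\]
By (i) and (ii), each variable $\xi\in\fn$ satisfies $C_j\xi\in J_{i(j)}$ for some $j$. Together with (iv), this gives $(\fn+(u))f\subseteq\bJ^n$.

On the other hand, $z^kf$ is divisible by no generator of $Q+Q'$, and it does not lie in $\fn^{a\cdot n}$. So $z^kf\notin\bL^n$ for all $k$. Therefore $(\bI^n:f)=\fn+(u)$, and $v(S/\bI^n)\le a\cdot n+e(n)$.

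\smallskip
\emph{The lower bound.} By \ref{para:monomial}, it suffices to exclude a monomial $f$ such that $\fp=(\bI^n:f)$ is prime and $\deg f<a\cdot n+e(n)$. Suppose that there is one.

A monomial in $\bI^n\smallsetminus\bJ^n$ has degree at least $a\cdot n-\max_ia_i+D=a\cdot n+G$. Hence $\xi f\in\bJ^n$ for every variable $\xi\in\fp$. The generators of $\bJ^n$ do not involve $z$, and $f\notin\bJ^n$, so $z\notin\fp$. Since $z^{D|n|}\bL^n\subseteq\bI^n\subseteq\fp$, we conclude that
\begin{equation}\label{eq:notL}
\fp=\fn+(u)\quad\text{and}\quad f\notin\bL^n.
\end{equation}
Let $f_0$ be the part of $f$ in the variables of $\fn$. By \eqref{eq:notL}, $\deg f_0<a\cdot n$.

There is a product $\Pi$ of coloured monomials, with $n_i$ factors of colour $i$, that divides $x_0f$ but not $f$. One of its factors involves $x_0$, so it is the monomial $C_1x_0$ attached to some $m\in\Omega$. We fix this $m$ and use its data. Note that $\Pi/x_0$ divides $f$.

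Suppose that $\Pi$ has a factor of type (iv), attached to any element of $\Omega$. Since all $a_i\ge3$, that factor is divisible by $y$ times a generator of $Q'$. As $yC_1\in\fn^{a_{i(1)}}$, moving this $y$ to $C_1$ shows that $\Pi/x_0\in\bL^n$. This contradicts \eqref{eq:notL}. So $\Pi$ has no such factor, and comparing degrees gives
\[
\Pi=x_0f_0,\qquad\deg f_0=a\cdot n-1.
\]

Next, $f_0\notin Q$. Indeed, $Q$ is generated in degrees at most $2\le a_i-1$. So $f_0\in Q$ would give $f_0\in Q\,\fn^{a\cdot n-a_i}\subseteq\bL^n$ for any $i$ with $n_i>0$. It follows that $f_0$ is not divisible by $x_0$, that it is squarefree in $x_1,\dots,x_{2s-1}$, and that it involves no variable of $V_{m'}$ for $m'\ne m$. Every monomial attached to $m'$ involves a variable of $V_{m'}$. Hence all the factors of $\Pi$ are attached to $m$.

Similarly, a product $\Pi'$ of coloured monomials, with $n_i$ factors of colour $i$, divides $uf$ but not $f$. All its factors are attached to $m$. At least one is of type (iv), and at most one is, because $x_{2s-1}^2\nmid f_0$. Comparing degrees gives $\Pi'=u^gf_0$. In particular $u^{g-1}$ divides $f$, and so
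\begin{equation}\label{eq:degf}
\deg f\ge a\cdot n+e(m).
\end{equation}

We now show by induction on $j\le s$ that $C_jx_{2j-2}$ is a factor of $\Pi$ and, if $j>1$, that $C_{j-1}x_{2j-2}$ is a factor of $\Pi'$. This holds for $j=1$. Assume it for some $j<s$. Then $x_{2j-1}$ divides $f_0$, so it occurs in a factor of $\Pi'$. That factor is one of $C_jx_{2j-2}$, $C_jx_{2j-1}$ and $C_jx_{2j}$. The first would force $x_0\mid f_0$ if $j=1$, and $x_{2j-2}^2\mid f_0$ if $j>1$. The second would force $x_{2j-1}^2\mid f_0$. So the factor is $C_jx_{2j}$. Then $x_{2j}$ divides $f_0$, so it occurs in a factor of $\Pi$, which is $C_jx_{2j}$ or $C_{j+1}x_{2j}$. The first would force $x_{2j-1}^2\mid f_0$. This completes the induction.

The $s$ factors $C_jx_{2j-2}$ of $\Pi$ use up $x_1,\dots,x_{2s-1}$, and $m_i$ of them have colour $i$. All the remaining factors are therefore of type (iii). Hence $n\ge m$, and $n_i=m_i$ unless $m_i=c$. This means that $m=n\wedge c$. So $e(m)=e(n)$, and \eqref{eq:degf} contradicts the choice of $f$.
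\end{proof}

To reach values below $-1$, we use two operations. The formula in part (1) below goes back to Ficarra--Marques \cite{FM}; we include a short proof.

\begin{lemma}\label{lem:operations}
Let $\fa\subset A$ and $\fa'\subset A'$ be non-zero proper homogeneous ideals of standard graded polynomial rings over $\Bbbk$.
\begin{enumerate}[\rm(1)]
\item If $S=A\otimes_\Bbbk A'$, then
\[
v(S/\fa\fa'S)=\min\{v(A/\fa)+\indeg\fa',\ v(A'/\fa')+\indeg\fa\}.
\]
\item Let $\fa$ be a monomial ideal and $h\ge2$. Embed $A$ in a standard graded polynomial ring $S$ by sending its $j$th variable to $X_j^h-Y_jZ_j^{h-1}$, where all the $X_j,Y_j,Z_j$ are distinct variables. Then $v(S/\fa S)=h\,v(A/\fa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a graded free $A$-module, and let $f\in B$ be homogeneous, with coordinates $f_\lambda$ in a homogeneous basis. If $(\fa B:_Af)=\bigcap_\lambda(\fa:f_\lambda)$ is prime, then it equals one of the $(\fa:f_\lambda)$. In that case
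\begin{equation}\label{eq:free}
\deg f\ge v(A/\fa)+\indeg B.
\end{equation}

(1) We have $\fa\fa'S=\fa S\cap\fa'S$. Let $f$ be homogeneous with $\fq=(\fa\fa'S:f)$ prime. By symmetry we may assume that $\fq=(\fa S:f)$. Then $\fa f\subseteq\fa'S$. Non-zero elements of $A$ are regular on $S/\fa'S$, so $f$ lies in $B=A\otimes_\Bbbk\fa'$. As $(\fa B:_Af)=\fq\cap A$, the inequality \eqref{eq:free} gives the lower bound. Conversely, if $(\fa:f)=\fp$ is prime and $0\ne f'\in\fa'$, then $(\fa\fa'S:ff')=\fp S$ is prime. This and symmetry give the upper bound.

(2) The given forms are a regular sequence, so $S$ is free over $A$. Give the variables of $A$ degree $h$. Then \eqref{eq:free} with $B=S$ gives the lower bound. The forms are absolutely irreducible and involve disjoint variables. So $\fp S$ is prime for every prime $\fp$ of $A$ generated by variables. By flatness, $(\fa:f)=\fp$ implies $(\fa S:f)=\fp S$, which gives the upper bound.
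\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Stability is necessary by Corollary~\ref{cor:whole}.(2). For monomial ideals, $e\ge-1$ is necessary by \ref{para:monomial}. Example~\ref{ex:main} gives the converse in (1).

For the last assertion of (1), let $I$ be a monomial ideal of initial degree $a\le2$ with $v(S/I)=a-1$. We claim that $v(S/I^n)=an-1$ for all $n\ge1$. It then follows that no function with $e(1)=-1$ and $e(2)\ne-1$ is realized. By \ref{para:monomial}, it suffices to find a monomial of degree $an-1$ with prime colon ideal.

If $a=1$, then $I$ is generated by variables, and $(I^n:x^{n-1})=I$ for a variable $x\in I$. If $a=2$, then $\fp=(I:x)$ is prime for some variable $x$. If $x\in\fp$, then the least power of $x$ in $IS_\fp$ is $x^2$. So the least power of $x$ in $I^nS_\fp$ is $x^{2n}$, and $(I^n:x^{2n-1})=\fp$. If $x\notin\fp$, then $IS_\fp=\fp S_\fp$, and $(I^n:x^ny^{n-1})=\fp$ for any variable $y\in\fp$. This proves the claim.

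For (2), let $e$ be stable, and choose $T\ge0$ with $T\ge\max e$. For $2\le h\le H$, let $e_h$ equal $-1$ where $e=-h$, and $T$ elsewhere. Realize $(3\cdot\one,e_h)$ by monomial ideals. By Lemma~\ref{lem:operations}.(2), the pair $(3h\cdot\one,he_h)$ is then realized by homogeneous ideals. Next, the numbers $a_i'=a_i-\sum_{h=2}^H3h$ are at least $3$, so $(a',\max\{e,-1\})$ is realized as well. Place these $H$ families of ideals in disjoint variables, and multiply their $i$th members for each $i$. By Lemma~\ref{lem:operations}.(1), the products realize $a$ together with the minimum of the functions $\max\{e,-1\},2e_2,\dots,He_H$. This minimum is $e$.
\end{proof}

\begin{remark}
The threshold $3$ in Theorem~\ref{thm:D}.(1) does not depend on $e$. For instance, the v-numbers of the powers of a monomial ideal of initial degree $3$ can drop by arbitrarily large amounts at any prescribed finite set of exponents. Two cases are not settled here. We do not list the functions that occur for monomial ideals of initial degree $1$ or $2$, and we do not claim that the bound $3H(H+1)/2$ in Theorem~\ref{thm:D}.(2) is optimal.
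\end{remark}

\begin{thebibliography}{99}

\bibitem{Co} A.~Conca, \emph{A note on the $v$-invariant}, Proc. Amer. Math. Soc. \textbf{152} (2024), 2349--2351.

\bibitem{CSTPV} S.~M.~Cooper, A.~Seceleanu, \c{S}.~O.~Toh\u{a}neanu, M.~Vaz Pinto and R.~H.~Villarreal, \emph{Generalized minimum distance functions and algebraic invariants of Geramita ideals}, Adv. in Appl. Math. \textbf{112} (2020), 101940.

\bibitem{DGPPS} S.~Dey, D.~Ghosh, S.~Pramanik, T.~J.~Puthenpurakal and S.~Sahoo, \emph{Coherent functors, powers of ideals, and asymptotic stability}, arXiv:2506.00529.

\bibitem{FM} A.~Ficarra and P.~Macias Marques, \emph{The v-function of powers of sums of ideals}, arXiv:2405.16882.

\bibitem{FS} A.~Ficarra and E.~Sgroi, \emph{Asymptotic behaviour of the v-number of homogeneous ideals}, J. Algebra \textbf{704} (2026), 273--297.

\bibitem{FS2} A.~Ficarra and E.~Sgroi, \emph{Comparison of stability indices of powers of graded ideals}, arXiv:2505.15608.

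\bibitem{FG1} L.~Fiorindo and D.~Ghosh, \emph{On the asymptotic behaviour of the Vasconcelos invariant for graded modules}, Nagoya Math. J. \textbf{258} (2025), 296--310.

\bibitem{FG2} L.~Fiorindo and D.~Ghosh, \emph{Asymptotic behaviour of Vasconcelos invariants for products and powers of graded ideals}, arXiv:2401.17815.

\bibitem{GNP} D.~Ghosh, R.~Nanduri and S.~Pramanik, \emph{Asymptotic prime divisors and Vasconcelos invariant}, arXiv:2603.11961.

\bibitem{GP} D.~Ghosh and S.~Pramanik, \emph{Asymptotic v-numbers of graded (co)homology modules involving powers of an ideal}, J. Algebra \textbf{671} (2025), 61--74.

\bibitem{HNTT} H.~T.~H\`a, H.~D.~Nguyen, N.~V.~Trung and T.~N.~Trung, \emph{Depth functions of powers of homogeneous ideals}, arXiv:1904.07587.

\bibitem{Ha} R.~Hartshorne, \emph{Coherent functors}, Adv. Math. \textbf{140} (1998), 44--94.

\bibitem{HNT} L.~T.~Hoa, H.~D.~Nguyen and N.~V.~Trung, \emph{Regularity functions of powers of graded ideals}, arXiv:2309.11631.

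\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem{IMS} S.~S.~Islam, L.~Mandal and S.~Sahoo, \emph{A study on v-numbers of $\Ext^i_R(L,M/I^nN)$ and $\Tor_i^R(L,M/I^nN)$}, arXiv:2611.01156.

\bibitem{Pu1} T.~J.~Puthenpurakal, \emph{Ratliff--Rush filtration, regularity and depth of higher associated graded modules: Part I}, J. Pure Appl. Algebra \textbf{208} (2007), 159--176.

\bibitem{Pu2} T.~J.~Puthenpurakal, \emph{A convenient category to study asymptotic primes and related questions}, arXiv:2401.02751.

\bibitem{Se} T.~Se, \emph{Covariant functors and asymptotic stability}, arXiv:1507.08389.

\end{thebibliography}

\end{document}
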